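\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\Ssss}{\mathfrak{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Transposition Proof for the M\"obius Function of the\\
Extended $r$-Divisible Partition Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Ehrenborg and Readdy that the
M\"obius function of the extended $r$-divisible partition lattice
counts, with a sign, the permutations of $rn+k$ letters whose descents
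are at $r, 2r, \ldots, nr$. The proof checks the defining recursion of
the M\"obius function directly, and its only cancellation is
multiplication by a transposition. The same identity gives a
permutation interpretation for the corresponding subposet of the
Dowling lattice of any finite group.
\end{abstract}

\section{Introduction}

Sylvester~\cite{Sylvester} found that the tangent numbers occur as
M\"obius numbers of partitions into blocks of even size.
Stanley~\cite{Stanley} treated blocks of size divisible by $r$, where
the answer counts permutations with a descent at every $r$th position.
The homology of this lattice was studied by Calderbank, Hanlon and
Robinson~\cite{CHR} and by Wachs~\cite{Wachs}. Ehrenborg and Readdy
allowed the block containing the largest element to obey a different
size condition. They proved that the M\"obius function of the resulting
lattice $\Pi_m^{r,j}$ is again a descent set
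statistic~\cite[Theorem~5.4]{ER_Dowling}. This theorem is our subject.

We know of three earlier approaches. The original one computes a
generating function for the M\"obius numbers through the theory of
exponential Dowling structures, computes another for the permutations
through MacMahon's multiplication theorem, and compares the two. A
second approach is topological. It uses either an
$EL$-labeling~\cite{ER_Dowling,Wachs} or, in the work of Ehrenborg and
Jung~\cite{EJ}, Quillen's fiber lemma. The third and shortest, also due
to Ehrenborg and Readdy~\cite[Theorem~3.1 and
Corollary~3.3]{ER_restricted}, applies to more general filters. It
expands $\mu(\hz,\ho)$ in the values $\mu(\pi,\ho)$, inserts the
formula $(-1)^{b-1}(b-1)!$ for the partition lattice $\Pi_b$, passes to
ordered set partitions and multinomial coefficients, and recognizes the
inclusion--exclusion formula for descent sets. It thus combines two
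classical formulas, each with a cancellation argument of its own.

In this paper neither of these formulas is needed, nor any generating
function or recurrence in $n$. We write down a candidate for
$\mu(\hz,\pi)$ and verify the definition with one involution. At
$\pi = \ho$ the terms of the candidate all have the same sign and are
the required permutations.

Our model is the classical observation that in the full partition
lattice $\mu(\hz,\pi)$ is the sum of the signs of the permutations
whose cycles form $\pi$. Descriptions of M\"obius functions by cycles
were given for other lattices by Lazar and Wachs~\cite{LW} and by Sagan
and Swanson~\cite{SS}. Our involution amounts to the vanishing of a
staircase determinant with two equal columns. Determinants of this kind
appear in Sivasubramanian's proof~\cite{Siva} of Mantaci's signed count
of excedances~\cite{Mantaci}. What we add is the choice of objects in
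Definition~\ref{definition_pair}, which makes these ideas apply to
$\Pi_m^{r,j}$.

Section~\ref{section_lattice} contains the definitions, and
Section~\ref{section_Mobius} contains the whole proof.
Section~\ref{section_Dowling} is an application. There we give a
permutation interpretation for groups of arbitrary order, as requested
in~\cite[Section~7]{ER_Dowling}. We close with two questions.

\section{The extended $r$-divisible partition lattice}
\label{section_lattice}

Fix integers $r, j \geq 1$ and $n \geq 0$, and put $m = rn+j$. Consider
the partitions of $\{1,\ldots,m\}$ in which the block containing $m$
has at least $j$ elements and every other block has size divisible
by~$r$. Ordering them by refinement and adjoining a least element $\hz$
gives the lattice $\Pi_m^{r,j}$. Its greatest element $\ho$ is the
partition with one block. The size of the block containing $m$ is
always congruent to $j$ modulo $r$, and merging blocks never leads out
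of the lattice. An {\em atom} consists of a block of size $j$
containing $m$ and $n$ further blocks of size $r$. We call the blocks
of an atom {\em pieces}.

For a finite poset $P$ with least element $\hz$, the definition of the
M\"obius function says that $v(x) = -\mu(\hz,x)$ is the unique function
on $P - \{\hz\}$ satisfying
\begin{equation}
   \sum_{\hz < x \leq y} v(x) = 1 \qquad \mbox{for all } y > \hz .
\label{equation_definition}
\end{equation}
We use nothing else about $\mu$. As usual, $\mu(P)$ means
$\mu(\hz,\ho)$. The descent set of a permutation
$\sigma_1 \sigma_2 \cdots$ is $\{i : \sigma_i > \sigma_{i+1}\}$.

\begin{definition}
A {\em descending pair} $(a,\omega)$ consists of an atom $a$ and a
permutation $\omega$ of its $n+1$ pieces such that
\begin{equation}
   \max A \geq \min \omega(A) \qquad \mbox{for every piece } A .
\label{equation_descending}
\end{equation}
Its {\em support} $\supp(a,\omega) \in \Pi_m^{r,j}$ is the partition
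obtained by merging the pieces in each cycle of~$\omega$.
\label{definition_pair}
\end{definition}

\begin{example}
{\rm
Let $r=2$, $j=3$ and $a = 15|27|36|489$. The permutation that exchanges
$15$ with $27$ and $36$ with $489$ gives a descending pair with support
$1257|34689$. The cycle
$36 \mapsto 15 \mapsto 27 \mapsto 489 \mapsto 36$ gives one with
support $\ho$. Reading along this cycle produces the word $361527489$,
whose descent set is $\{2,4,6\}$.
}
\end{example}

\section{The M\"obius function}
\label{section_Mobius}

\begin{proposition}
For every $\pi > \hz$ in $\Pi_m^{r,j}$ we have
\begin{equation}
   \sum_{\supp(a,\omega) \leq \pi} \sgn \omega = 1 ,
   \qquad \mbox{and hence} \qquad
   \mu(\hz,\pi) = - \sum_{\supp(a,\omega) = \pi} \sgn \omega ,
\label{equation_key}
\end{equation}
where both sums are over descending pairs.
\label{proposition_key}
\end{proposition}
\begin{proof}
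By~(\ref{equation_definition}) it is enough to prove the first
identity. The condition $\supp(a,\omega) \leq \pi$ means that
$a \leq \pi$ and that $\omega$ keeps each piece within its block of
$\pi$. Fix an atom $a \leq \pi$. Within each block of~$\pi$, list the
pieces as $A_1, \ldots, A_t$ by increasing minima.

Suppose that $\max A_i > \min A_{i+1}$ occurs in some block. Fix such a
block and take the least such~$i$. Then
$$
\begin{array}{l l}
   \max A_h < \min A_i < \min A_{i+1}    & \mbox{ for } h < i, \\
   \max A_h \geq \min A_{i+1} > \min A_i & \mbox{ for } h \geq i.
\end{array}
$$
So~(\ref{equation_descending}) allows a piece of this block to be sent
to $A_i$ exactly when it allows it to be sent to $A_{i+1}$. Therefore
$\omega \mapsto (A_i \;\, A_{i+1}) \circ \omega$ is a sign-reversing
involution, and the atom $a$ contributes~$0$.

Otherwise $\max A_i < \min A_{i+1}$ holds throughout every block. Now
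(\ref{equation_descending}) says that
$\omega(A_h) \in \{A_1, \ldots, A_h\}$ for all $h$. Only the identity
satisfies this, so $a$ contributes $1$. There is exactly one such atom.
Indeed, each block of $\pi$, written in increasing order, must be cut
into consecutive pieces of size $r$, except that the block containing
the largest element $m$ ends with the piece of size $j$.
\end{proof}

\begin{theorem}[Ehrenborg--Readdy]
Let $r, k \geq 1$ and $n \geq 0$, and put $m = rn+k+1$. Then
$$
   \mu(\Pi_m^{r,k+1})
   =
   (-1)^{n+1} \cdot
   \# \{ \sigma \in \Ssss_{m-1} :
         \sigma \mbox{ has descent set } \{r, 2r, \ldots, nr\} \} .
$$
\label{theorem_main}
\end{theorem}
\begin{proof}
Take $\pi = \ho$ in Proposition~\ref{proposition_key}. A descending
pair has support $\ho$ exactly when $\omega$ is an $(n+1)$-cycle, and
then $\sgn \omega = (-1)^n$. Write out the pieces along the cycle, each
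in increasing order, ending with the piece that contains $m$.
Condition~(\ref{equation_descending}) is automatic for this last piece.
For the other pieces it says that the word has descents at
$r, 2r, \ldots, nr$. We obtain each permutation in $\Ssss_m$ that ends
in $m$ and has this descent set exactly once, since cutting at the
descents recovers the pair. As $nr < m-1$, deleting the final letter
$m$ is a bijection onto the permutations in the statement.
\end{proof}

The sign is printed as $(-1)^n$ in~\cite[Theorem~5.4]{ER_Dowling}. The
correct sign is $(-1)^{n+1}$, as
in~\cite[Corollary~3.3]{ER_restricted}: for $n=0$ the lattice is a
two-element chain and $\mu = -1$.

Stanley's formula for the $r$-divisible partition lattice is the case
$k = r-1$. The companion result~\cite[Theorem~5.5]{ER_Dowling} is also
immediate.

\begin{corollary}
If $n \geq 1$ and $m = rn+1$, then $\mu(\Pi_m^{r,1}) = 0$.
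\end{corollary}
\begin{proof}
By~(\ref{equation_descending}) no other piece can be sent to the piece
$\{m\}$. Hence no descending pair has support~$\ho$.
\end{proof}

\section{Dowling lattices and permutations}
\label{section_Dowling}

Let $G$ be a group of finite order $s$. Let $r \geq 1$ and
$n, k \geq 0$, and put $m = rn+k+1$. An {\em enrichment} of a non-empty
set $C$ is a function $C \to G$, taken up to right multiplication by an
element of $G$. There are $s^{|C|-1}$ enrichments, and one of them is
constant.

An element of the Dowling lattice~\cite{Dowling} on $\{1,\ldots,m-1\}$
consists of a possibly empty subset, the {\em zero block}, and a
partition of its complement into enriched blocks. We have $x \leq y$
when the zero block of $x$ lies in that of $y$, and each enriched block
of $x$ either lies in the zero block of $y$ or is a restriction of an
enriched block of $y$. Following~\cite{ER_Dowling}, let $D_n^{(r,k)}$
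consist of the elements whose zero block has size at least $k$ and
whose enriched blocks have size divisible by $r$. Forgetting the
enrichments of $y \in D_n^{(r,k)}$ and adding $m$ to its zero block
gives a partition $\overline{y} \in \Pi_m^{r,k+1}$.

A {\em run} of $\phi \in \Ssss_m$ is a maximal sequence
$i < \phi(i) < \phi^2(i) < \cdots$. Let $X$ be the set of permutations
in $\Ssss_m$ whose run containing $m$ has $k+1$ elements and whose
other runs have $r$ elements. These correspond bijectively to the
descending pairs of $\Pi_m^{r,k+1}$. The pieces are the runs, and
$\omega$ is determined by $\phi(\max A) = \min \omega(A)$. Under this
correspondence the cycles of $\phi$ are the blocks of the support.

\begin{theorem}
We have
$$
   \mu\left(D_n^{(r,k)} \cup \{\hz\}\right)
   =
   (-1)^{n+1} \cdot \sum_{\phi \in X} \prod_{C} \left(s^{|C|-1} - 1\right),
$$
where $C$ runs over the cycles of $\phi$ that avoid $m$. Thus, up to
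sign, the M\"obius function counts the permutations in $X$ with a
non-constant enrichment on each cycle avoiding $m$.
\label{theorem_Dowling}
\end{theorem}
\begin{proof}
Start from a descending pair $(a,\omega)$ with weight $\sgn \omega$.
The block of its support that contains $m$, with $m$ removed, goes into
the zero block. For each other block $C$ of the support, either keep
$C$ and choose an enrichment for it, or move $C$ into the zero block
and multiply the weight by $1 - s^{|C|-1}$. The outcome is an element
$x$ of $D_n^{(r,k)}$. Let $v(x)$ be the total weight of all ways of
producing $x$.

Fix $y \in D_n^{(r,k)}$. An outcome $x \leq y$ requires
$\supp(a,\omega) \leq \overline{y}$. When this holds, the choices for
different blocks $C$ are independent. If $C$ lies in an enriched block
of $y$, it must be kept and given the restricted enrichment, which
contributes the factor $1$. If $C$ lies in the zero block of $y$, all
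choices are allowed, and together they contribute
$s^{|C|-1} + (1 - s^{|C|-1}) = 1$. By
Proposition~\ref{proposition_key},
$$
   \sum_{x \leq y} v(x)
   = \sum_{\supp(a,\omega) \leq \overline{y}} \sgn \omega = 1 .
$$
Hence $v(x) = -\mu(\hz,x)$ by~(\ref{equation_definition}). The outcome
is $\ho$ exactly when every $C$ is moved into the zero block. If there
are $c$ such blocks, then $\omega$ has $c+1$ cycles and sign
$(-1)^{n-c}$. The weight is therefore
$(-1)^n \prod_C (s^{|C|-1} - 1)$, and summing over all pairs gives the
formula.
\end{proof}

\begin{example}
{\rm
Let $r = s = 2$ and $n = k = 1$. The set $X$ consists of $(12)(34)$,
$(13)(24)$, $(23)(14)$, $(1324)$ and $(2314)$, each of weight $1$. So
the M\"obius function is $5$, in agreement with the fact that the poset
has rank two and six atoms. For $s = 1$ only the two $4$-cycles
survive, and we return to Theorem~\ref{theorem_main}.
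}
\end{example}

\section{Concluding remarks}

For $j = r$, the atom that survives in
Proposition~\ref{proposition_key} is the first atom below $\pi$ in the
lexicographic order used by Wachs~\cite{Wachs}. Its uniqueness is the
main property of the block sizes that the proof uses. For the knapsack
filters of~\cite{ER_restricted} a block can be cut into consecutive
pieces in several ways. Can the involution be adapted to those filters?

The count in Theorem~\ref{theorem_Dowling} has no cancellation. Do the
enriched permutations appearing there index a natural basis for the top
homology of the proper part of $D_n^{(r,k)} \cup \{\hz\}$?

\end{document}
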